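\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{\tau_{\rm mix}}
\newcommand{\trel}{\tau_{\rm rel}}

\title{Spatial Mixing and the Swendsen-Wang Dynamics\\ near the Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Swendsen-Wang dynamics for the $q$-state Potts model on $d$-dimensional cubes and tori with $n=N^d$ vertices. Strong spatial mixing is known to give relaxation time $O(1)$ and mixing time $O(\log n)$, with constants that depend on the inverse temperature $\beta$. We prove bounds that are uniform in $\beta$ and $N$ across the phase transition. In terms of a correlation length $\xi$, the constants are at most $\exp(O(\xi^{d-1}))$, and this is optimal. Specifically, let $L=\min\{N,|\beta-\beta_c|^{-1}\}$. If $d=2$ and $q\ge5$, or if $d\ge3$ and $q$ is large, then on both sides of $\beta_c$ the mixing time on the torus lies between $\exp(\Omega(L^{d-1}))$ and $\exp(O(L^{d-1}))\log n$. If $d=2$ and $q\le3$, it is at most $L^{O(1)}\log n$. The proofs use a local entropy balance, monotone couplings and droplet estimates.
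\end{abstract}

\section{Introduction}

The ferromagnetic Potts model on a finite graph $G=(V,E)$ is a distribution on assignments $\sigma$ of $q\ge2$ colors to the vertices. The probability of $\sigma$ is proportional to $e^{\beta a(\sigma)}$, where $a(\sigma)$ counts the monochromatic edges. We take $G$ to be the \emph{torus} $(\Z/N\Z)^d$ or the \emph{cube} $\{1,\dots,N\}^d$ with free boundary, where $d\ge2$, $N\ge3$ and $n=N^d$. The model acquires long-range order at a critical value $\beta_c=\beta_c(d,q)$.

The \emph{Swendsen-Wang (SW) dynamics} \cite{SW} is the best known non-local Markov chain for this model. Write $\trel$ and $\tmix$ for its relaxation and mixing times. Blanca, Caputo, Sinclair and Vigoda \cite{BCSV} proved that \emph{strong spatial mixing (SSM)} implies $\trel=O(1)$ on the cube. With Parisi they later obtained $\tmix=\Theta(\log n)$ under the same assumption \cite{BCPSV}. Nam and Sly \cite{NS} proved cutoff at very high temperature. Without SSM, Yin and Khemani \cite{YK} recently proved a constant spectral gap for the Glauber dynamics on tori for all $\beta<\beta_c$. For $\beta>\beta_c$, the bounds for the SW dynamics are $O(n\log n)$ in planar squares \cite{BCPSV}, and $O(n^2\log n)$ on tori under weak spatial mixing of the random-cluster model \cite{GS}.

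These results fix $\beta\ne\beta_c$ and let $n$ grow, and the hidden constants can be enormous. If correlations decay at rate $a$, the bound on $\trel$ in \cite{BCSV} is no better than $\exp(\Omega(a^{-d^2}))$. Some blow-up is unavoidable, since at $\beta_c$ the chain can be exponentially slow \cite{BCT,GL}. This paper is about the true size of the constants.

Our first result replaces SSM by a correlation length $\xi(\beta)$. Roughly, this is the scale at which the least favorable boundary condition fails to penetrate a box; see Section~\ref{sec:droplets}. It is finite under SSM, for all $\beta<\beta_c$, and in the plane for all $\beta\neq\beta_c$.

\begin{theorem}\label{thm:general}
Let $G$ be the torus, or let $G$ be the cube and $\beta\le\beta_c$. With $L=\min\{N,\xi(\beta)\}$,
\[
\trel\le\exp(CL^{d-1}),\qquad \tmix\le\exp(CL^{d-1})\log n .
\]
The constant $C$ depends only on $d$, $q$ and a compact subinterval of $(0,\infty)$ containing $\beta$.
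\end{theorem}

\noindent
For fixed $\beta$ this contains the relaxation bound of \cite{BCSV} for the free cube, and it gives $O(\log n)$ mixing wherever $\xi$ is finite. What matters below is the dependence on $\xi$.

Our main result shows that this dependence is optimal in every dimension. It describes the slowdown of the chain near a first-order transition, for all system sizes at once. Throughout, $\delta=|\beta-\beta_c|$.

\begin{theorem}\label{thm:first}
Let $d=2$ and $q\ge5$, or let $d\ge3$ and $q\ge q_0(d)$. There are $c,C,\delta_0>0$ such that, for all $\delta\le\delta_0$ and all $N$, with $L=\min\{N,1/\delta\}$, the SW dynamics on the torus satisfies
\[
c\exp(cL^{d-1})\le\tmix\le\exp(CL^{d-1})\log n,\qquad \trel\le\exp(CL^{d-1}).
\]
In particular, $\sup_N\trel=\exp(\Theta(\delta^{-(d-1)}))$ as $\beta\to\beta_c$ from either side. On the cube, the upper bounds hold if $\beta\le\beta_c$, and the lower bound holds if $N\ge\exp(\delta^{-(d-1)})$.
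\end{theorem}

\noindent
At $\delta=0$ this recovers the slow mixing proved by Borgs, Chayes and Tetali \cite{BCT} and by Gheissari and Lubetzky \cite{GL}. Perturbing those results only reaches $N=O(1/\delta)$. The closest analogue we know for larger $N$ is Schonmann's theorem \cite{Sch}, sharpened in the plane by Schonmann and Shlosman \cite{SS}. It says that the low-temperature Ising Glauber dynamics in a small field $h$ leaves its metastable phase in time $\exp(\Theta(h^{-(d-1)}))$. That chain is local and monotone, and the SW dynamics is neither.

For the remaining values of $q$ in the plane the transition is continuous \cite{DST}, and the constants grow much more slowly.

\begin{theorem}\label{thm:cont}
Let $d=2$, $\delta\le1/2$ and $L=\min\{N,1/\delta\}$. Let $G$ be the torus, or let $G$ be the cube and $\beta\le\beta_c$. If $q\in\{2,3\}$, then $\trel\le L^C$ and $\tmix\le L^C\log n$. If $q=4$, the same holds with $L^{C\log L}$ in place of $L^C$.
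\end{theorem}

\noindent
This extends the critical upper bounds of \cite{LS,GL} to a whole neighborhood of $\beta_c$.

Several questions are left open. We do not identify the constant in the exponent in Theorem~\ref{thm:first}. Its lower bound passes to $\trel$ only on tori with $N\le\exp(cL^{d-1})$, and we expect $\trel$ to be much smaller on very large tori. In Theorem~\ref{thm:cont} we prove no matching lower bound, and the bound for $q=4$ should be polynomial.

Section~\ref{sec:back} collects definitions. Section~\ref{sec:sw} reduces the SW dynamics to a local problem. Theorems~\ref{thm:general}, \ref{thm:first} and \ref{thm:cont} are proved in Sections~\ref{sec:xi}, \ref{sec:first} and \ref{sec:cont}.

\subsection{Overview of Techniques}

All upper bounds come from Theorem~\ref{thm:local}. It says that the SW dynamics is slower than the \emph{local} relaxation of the single-bond dynamics by at most a fixed power, whatever the volume. By contrast, Ullrich's comparison \cite{Ull} loses a factor of the volume.

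To prove it, we measure how far the law at time $t$ is from being invariant under a heat-bath update of one edge. An entropy balance in nested boxes, in the spirit of Holley \cite{Hol}, shows that this error decays as a stretched exponential. Non-locality enters only through the number of clusters that cross a shell. We then show that doubling $t$ essentially squares the error, which is a dual form of an argument of Aizenman and Holley \cite{AH}.

At a first-order transition, the basic tool is to cut a droplet of the wrong phase where its cross-section is small. A planar version of this idea appears in \cite{MOS}, and we iterate it as in De Giorgi's density estimates. The same tool gives $\xi=O(1/\delta)$ and the nucleation barrier for the lower bound.

\section{Background}\label{sec:back}

\subsection{The Potts and random-cluster models}

Distances are in the $\ell^\infty$ metric, and radii are rounded down. Let $V(x,r)$ be the ball of radius $r$ around $x$, and let $B(x,r)$ be the set of edges with both endpoints in it. For each edge $e$ fix an endpoint $x_e$ and put $B(e,r)=B(x_e,r)$. Every nonempty sphere in $G$ is connected. (In the cube, if a sphere has two opposite faces, then it has a face in every other direction.)

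Let $p=1-e^{-\beta}$ and $v=p/(1-p)$, and identify the colors with $\Z/q\Z$. A configuration $\omega\subseteq E$ is a set of \emph{open} edges. We write $\omega_e$ for the indicator of $e\in\omega$. The Edwards-Sokal measure \cite{ES} is
\[
\nu(\sigma,\omega)\propto v^{|\omega|}\,\mathbf 1(\text{every edge of $\omega$ is monochromatic in $\sigma$}).
\]
Its marginals are the Potts measure and the \emph{random-cluster measure} $\varphi$. For $A\subseteq E$ and $j\in\{0,1\}$, let $\varphi^j_A$ be $\varphi$ conditioned on $\omega_e=j$ for all $e\notin A$. We use the same notation in $\Z^d$.

We use two standard properties freely \cite{Gri}. \emph{Finite energy}: given all other edges, an edge is open with probability bounded away from $0$ and $1$. \emph{Monotonicity}: conditioned on any set of edges, $\varphi$ satisfies the FKG inequality and is stochastically increasing in the conditioning and in $\beta$. The function
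\[
\Delta(r)=\max_e\big[\varphi^1_{B(e,r)}(\omega_e)-\varphi^0_{B(e,r)}(\omega_e)\big]
\]
is non-increasing and vanishes for $r\ge N$.

Positive constants $c,C$ depend only on $d$, $q$ and a compact interval containing $\beta$. We write $\eps(r)$ for any quantity bounded by $C\exp(-r^c)$. All of these may change from line to line.

\subsection{Markov chains}

A step of the SW dynamics from $\omega$ gives the clusters independent uniform colors, producing $\sigma$. It then opens each monochromatic edge independently with probability $p$ and closes all other edges. The transition matrix $P$ is positive semidefinite and reversible with respect to $\varphi$. The chain on colorings performs the same two half-steps in the opposite order. It has the same relaxation time, and the mixing times differ by at most one.

Let $K_A$ be the heat-bath update of the edges in $A$, and let $\Var_A$ be the variance under $\varphi$ given the edges outside $A$. The Efron-Stein inequality gives
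\begin{equation}\label{eq:ES}
\varphi[f\,(I-P)f]=\nu[\Var(f\mid\sigma)]\le\sum_e\varphi[\Var_ef].
\end{equation}

Let $\kappa_e(\omega)=1$ if the endpoints of $e$ are connected in $\omega\setminus e$, and $\kappa_e(\omega)=1/q$ otherwise. In the \emph{single-bond dynamics on $A$}, each $e\in A$ receives independent uniform marks $u\in[0,1]$ at rate one. A mark closes $e$ if $u>p$ and opens it if $u\le p\kappa_e(\omega)$. This chain is reversible with respect to $\varphi$, and its Dirichlet form is comparable to $\sum_{e\in A}\varphi[\Var_ef]$. Copies driven by the same marks stay ordered, since $\kappa_e$ is increasing.

Run this dynamics on $B(e,r)$ from $E$ and from $\emptyset$ with the same marks. Let $\psi(r)$ be the maximum over $e$ of the probability that the two copies differ at $e$ at time $r$. By monotonicity, $\psi$ is non-increasing and $\Delta\le\psi$.

\subsection{Droplets and the correlation length}\label{sec:droplets}

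Fix a \emph{phase} $i\in\{0,1\}$, and call $e$ a \emph{defect} if $\omega_e\ne i$. Two edges are \emph{adjacent} if they share a vertex (when $i=0$) or lie on a common unit square (when $i=1$). A \emph{droplet} is a connected component of defects. We write $\Gamma_e$ for the droplet of $e$, which is empty if $e$ is not a defect. The diameter of a droplet is at most its number of edges.

In a box of $\Z^d$, a set of edges is the boundary of a vertex set if and only if it meets every unit square in an even number of edges. So, with the adjacency of phase $1$, every component of such a \emph{cutset} is again a cutset (cf.\ \cite{Tim}). This has two consequences.

\begin{itemize}
\item[(D1)] For a finite edge set $D$ in $\Z^d$, $\varphi^i_D(\omega)$ is proportional to a product of weights $w(\Gamma)=v^{\pm|\Gamma|}q^{h(\Gamma)}$ over the droplets, where $h$ depends only on $\Gamma$. For $i=0$ this is clear, on any graph. For $i=1$, the number of finite clusters is the dimension over $\Z/2\Z$ of the space of closed cutsets, which is additive over droplets. Hence, given some of the droplets, the edges neither in nor adjacent to them have law $\varphi^i_{D'}$ for some $D'\subseteq D$.

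\item[(D2)] Let $i=1$, and let $Q$ be a cube of diameter greater than $s$ in which all droplets have diameter at most $s$. Then any two connected vertex sets of diameter greater than $s$ in $Q$ are joined by an open path in $Q$. Indeed, otherwise a closed cutset separates them, and so does one of its components. The complement in $Q$ of the bounding box of that component is connected, so one of the two sets lies inside the bounding box. This is impossible.
\end{itemize}

Let $\C(x,R)$ be the union of those droplets of the configuration in $B(x,R)$ that are adjacent to an edge outside this box. The measure $\varphi^{1-i}_{B(x,R)}$ is $\varphi^i_{B(x,R+1)}$ conditioned on all edges of $B(x,R+1)\setminus B(x,R)$ being defects, so (D1) applies to it. Take $i=0$ if $\beta\le\beta_c$ and $i=1$ otherwise, and define in $\Z^d$
\[
\theta(R)=\varphi^{1-i}_{B(0,R)}\big(\C(0,R)\text{ meets }B(0,R/2)\big),\qquad
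\xi(\beta)=\inf\{R\ge R_0:\theta(R)\le1/R\},
\]
where $R_0=R_0(d)$ is a large constant.

For $\beta<\beta_c$, connection probabilities under the wired measure decay exponentially \cite{DRT}, so $\xi<\infty$. In the plane the same follows for $\beta>\beta_c$ by duality \cite{BDC}. The wired probability of a connection to the boundary is proportional to the influence of a monochromatic boundary. So SSM with decay rate $a$ gives $\xi=O(1/a)$ up to a logarithmic factor.

\subsection{Analytic tools}

We write $\|\cdot\|$ for the $\ell^1$ norm of a signed measure. The mixing time is the first time at which the total variation distance to equilibrium is at most $1/4$ from every start. The relaxation time is the inverse spectral gap, and $\tmix\le Cn\,\trel$.

Let $X,Y$ be functions of a random pair $(\sigma,\omega)$. We write $\KL(X\mid Y)$ for the relative entropy of the law of $X$ given $Y$ with respect to the same conditional law under $\nu$, averaged over $Y$. Shannon entropy is denoted by $H$. If $\omega$ has law $\rho$, put $J_A(\rho)=\KL(\omega_A\mid\omega_{A^c})$. This is increasing in $A$, is at most $C|A|$, and vanishes if $\rho=\rho K_A$. Finally, $\sum(\sqrt\mu-\sqrt{\mu'})^2$ is at least the square of the total variation distance between $\mu$ and $\mu'$, and at most their relative entropy.

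\section{Local relaxation and the Swendsen-Wang dynamics}\label{sec:sw}

We use two notions of a good vertex at scale $\ell$.
\begin{itemize}
\item \emph{Type 0.} The vertex $x$ is good if it is not connected to distance $\ell$.
\item \emph{Type 1} (only on the torus, with $\ell\le N/8$). The vertex $x$ is good if $V(x,\ell/2)$ is connected to distance $\ell+1$ from $x$, and only one cluster of $\omega\cap B(x,\ell)$ joins $V(x,\ell/2+1)$ to distance $\ell$ from $x$.
\end{itemize}
Other vertices are \emph{bad}. We say that $\mathrm{LR}(r_0)$ holds if:
\begin{enumerate}
\item[(i)] $\psi(r)\le\exp(-r^{1/6})$ for all $r\ge r_0$;
\item[(ii)] for each $\ell\ge r_0$ outside $(N/8,N)$, there is a type for which $\varphi(x\text{ is bad})\le\exp(-\ell^{1/6})$ for all $x$.
\end{enumerate}
For $\ell\ge N$, condition (ii) holds trivially with type 0.

\begin{theorem}\label{thm:local}
If $\mathrm{LR}(r_0)$ holds with $r_0\ge2$, then $\trel\le r_0^C$ and $\tmix\le r_0^C\log n$.
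\end{theorem}

We assume $\mathrm{LR}(r_0)$ throughout this section, and we may take $r_0$ to be large. The theorem follows from two lemmas, valid for every law $\rho$ on edge configurations.

\begin{lemma}\label{lem:L1}
For $r\ge r_0$, we have $\|\rho(I-K_{B(x,r)})\|\le r^C\max_e\|\rho(I-K_e)\|+\eps(r)$.
\end{lemma}

\begin{lemma}\label{lem:decay}
If $t,R\ge0$, $t+R\ge r_0^C$ and $\rho=\rho K_{B(e,R)}$, then $\|\rho P^t(I-K_e)\|\le\eps(t+R)$.
\end{lemma}

\noindent
When $R=0$, Lemma~\ref{lem:decay} places no restriction on $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $b(t)=\max_{\omega,e}\|P^t(\omega,\cdot)(I-K_e)\|$. For $\rho=P^t(\omega,\cdot)$ and $B=B(e,R)$,
\[
\rho P^t(I-K_e)=\rho(I-K_B)P^t(I-K_e)+\rho K_BP^t(I-K_e).
\]
The first term has norm at most $\|\rho(I-K_B)\|\,b(t)$. So the two lemmas give $b(2t)\le R^Cb(t)^2+\eps(R)$. Taking $R$ to be a large fixed power of $t$, we find a constant $A$ such that
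\[
b(2t)\le t^Ab(t)^2+e^{-2t}\qquad\text{for } t\ge t_0=r_0^C .
\]
Hence $z(t)=2(2t)^A\max\{b(t),e^{-t}\}$ satisfies $z(2t)\le z(t)^2$. Lemma~\ref{lem:decay} with $R=0$ gives $z(t_0)\le1/e$, after increasing the exponent in $t_0$. Thus $b(t)\le e^{-t/t_0}$ for $t=2^jt_0$.

Now apply Lemma~\ref{lem:L1} with $r=N+t^C$, so that $B(x,r)=E$. For these $t$ we get
\[
\|P^t(\omega,\cdot)-\varphi\|\le(Nt)^Ce^{-t/t_0}.
\]
Letting $j\to\infty$ bounds the second eigenvalue by $e^{-1/t_0}$. Taking $2^j$ of order $\log(nt_0)$ bounds $\tmix$.
\end{proof}

\subsection{Estimates from the single-bond dynamics}

For $e\in B\subseteq E$ and $\eta\subseteq B\setminus e$, put
\[
a^+_e(\eta)=p\,\rho[\kappa_e\mathbf 1(\omega\cap B=\eta)],\qquad a^-_e(\eta)=(1-p)\,\rho(\omega\cap B=\eta\cup e).
\]
Let $I^B_e(\rho)=\sum_\eta\big(\sqrt{a^+_e(\eta)}-\sqrt{a^-_e(\eta)}\big)^2$ and $I_e=I_e^E$. By Cauchy-Schwarz, $I_e^B\le I_e$. By reversibility and finite energy, $I_e(\rho)$ is within constant factors of $\varphi[\Var_e\sqrt{\rho/\varphi}]$.

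\begin{lemma}\label{lem:rare}
Let $r\ge r_0$, let $0\le g\le1$ depend only on $B(x,r)$, and let $B=B(x,2r)$. Then
\[
\rho(g)\le 2r\sum_{e\in B}I^B_e(\rho)+2\varphi(g)+\eps(r).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the marginal of $\rho$ on $B$. Modify the single-bond dynamics on $B$ by replacing $\kappa_e(\eta)$ with $\rho(\kappa_e\mid\omega\cap B=\eta)$ whenever $\mu(\eta)>0$. The new value lies between $\kappa_e(\eta)$ and $\kappa_e(\eta\cup B^c)$. So the modified chain stays between the copies started from $\emptyset$ and from $E$, as does a copy started from $\varphi$. Its semigroup $M_t$ therefore satisfies $M_rg\le\varphi(g)+|B(x,r)|\psi(r)$.

We conclude with the Donsker-Varadhan argument \cite{DV}. For $u_t=1+M_tg$,
\[
\frac{d}{dt}\mu(\log u_t)=\sum_{e,\eta}\Big[a^+_e(\eta)\Big(\frac{u_t(\eta\cup e)}{u_t(\eta)}-1\Big)+a^-_e(\eta)\Big(\frac{u_t(\eta)}{u_t(\eta\cup e)}-1\Big)\Big]\ge-\sum_{e\in B}I_e^B(\rho).
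\]
Integrate over $[0,r]$, and use $\log u_0\ge g/2$ and $\log u_r\le M_rg$.
\end{proof}

\begin{lemma}\label{lem:poincare}
For $r\ge r_0$ and every function $h$,
\[
\varphi[\Var_{B(x,r)}h]\le r^C\sum_{e\in B(x,8r)}\varphi[\Var_eh]+\eps(r)\varphi(h^2).
\]
\end{lemma}

\begin{proof}
Let $B=B(x,r)$ and $A=B(x,3r)$. Sample $X_0$ from $\varphi$, and obtain $Y_0$ from it by resampling $B$. Run the single-bond dynamics on $A$ from both, with the same marks. Both processes are stationary, so $\E(h(X_0)-h(X_r))^2\le Cr\sum_{e\in A}\varphi[\Var_eh]$, and likewise for $Y$. Split according to whether $X_r=Y_r$, and use the symmetry between $X$ and $Y$:
\[
2\varphi[\Var_Bh]=\E(h(X_0)-h(Y_0))^2\le Cr\sum_{e\in A}\varphi[\Var_eh]+4\varphi(h^2g).
\]
Here $g(\omega)$ is any upper bound on $\Pr[X_r\ne Y_r\mid X_0=\omega]$.

Fix $e\in A$. If $B(e,r)$ meets $B$, then $B(e,r)\subseteq A$, and the processes differ at $e$ at time $r$ with conditional probability at most $\psi(r)$. Otherwise $X_0$ and $Y_0$ agree on $B(e,r)$. Then both processes lie between two chains, indexed by $j=0,1$, that start from $\omega$ on $B(e,r)$ and from state $j$ elsewhere, and update only $A\cap B(e,r)$. Let $u^j_e(\omega)$ be the probability that $e$ is open at time $r$ in chain $j$. This function is increasing, and $\varphi^j_{B(e,r)}$ is stationary for chain $j$. Hence $\varphi(u^1_e-u^0_e)\le\Delta(r)$.

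So we may take $g=\min\{1,|A|\psi(r)+\sum_e(u^1_e-u^0_e)\}$, with the sum over edges of the second kind. This function depends only on $B(x,4r)$, and $\varphi(g)\le\eps(r)$. Bound $\varphi(h^2g)$ by Lemma~\ref{lem:rare} with $\rho\propto h^2\varphi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:L1}]
Let $f=\rho/\varphi$ and $X\sim\varphi$, and let $X^A$ be obtained from $X$ by resampling $A$. The quantity
\[
\E|f(X)-f(X^A)|=2\int_0^\infty\varphi[\Var_A\mathbf 1(f>s)]\,ds
\]
lies between $\|\rho(I-K_A)\|$ and twice this norm. Apply Lemma~\ref{lem:poincare} to each indicator and integrate.
\end{proof}

Next we prove a log-Sobolev inequality with a small error term, by the martingale method of \cite{LY}.

\begin{lemma}\label{lem:lsi}
For $\ell\ge r_0$ and $r\ge0$, we have $J_{B(x,r)}(\rho)\le\ell^C\sum_{e\in B(x,r+8\ell)}I_e(\rho)+(r+1)^d\eps(\ell)$.
\end{lemma}

\begin{proof}
By the chain rule, the left side is a sum over $e\in B(x,r)$ of terms $\KL(\omega_e\mid\omega_F)$ with $e\notin F$. By finite energy, such a term is at most $C\,\E_\rho[(\rho(\omega_e\mid\omega_F)-\varphi(\omega_e\mid\omega_F))^2]$. It suffices to bound this by $\ell^C\sum_{e'\in B(e,8\ell)}I_{e'}(\rho)+\eps(\ell)$.

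Let $B=B(e,\ell)$, $A=B\setminus F$ and $\tilde\rho=\rho K_A$. Since $\rho$ and $\tilde\rho$ have the same marginal on $F$,
\[
\E_\rho[(\rho(\omega_e\mid\omega_F)-\tilde\rho(\omega_e\mid\omega_F))^2]\le\sum\big(\sqrt\rho-\sqrt{\tilde\rho}\big)^2\le2\varphi[\Var_A\sqrt{\rho/\varphi}]\le2\varphi[\Var_B\sqrt{\rho/\varphi}].
\]
Lemma~\ref{lem:poincare} bounds the right side as required.

Both $\tilde\rho(\omega_e\mid\omega_F)$ and $\varphi(\omega_e\mid\omega_F)$ lie between $g^0$ and $g^1$, where $g^j=\varphi^j_B(\omega_e\mid\omega_{B\cap F})$. These functions are increasing, so $\varphi(g^1-g^0)\le\Delta(\ell)$. Lemma~\ref{lem:rare} then bounds $\rho(g^1-g^0)$ as required.
\end{proof}

\subsection{Entropy balance for one step}

Fix a vertex $x$, a scale $\ell$ as in (ii), and the corresponding type. Consider a step $\omega\to\sigma\to\omega'$ with $\omega\sim\rho$ and $\omega'\sim\rho'=\rho P$. Let $\nabla\sigma_W$ be the coloring of $W$ modulo the addition of a constant. Define
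\[
J(r)=J_{B(x,r)}(\rho),\qquad U(r)=\KL(\omega_{B(x,r)}\mid\sigma),\qquad Q'(r)=\KL(\nabla\sigma_{V(x,r)}\mid\omega').
\]
Let $S(r)$ be the expected number of bad vertices of $\omega$ at distance $r$ from $x$, and let $Y(r)=\sum_{s\le r}S(s)$. We write $J'$, $S'$, $Y'$ for the same quantities for $\rho'$.

\begin{lemma}\label{lem:step}
For all $r\ge0$, we have $U(r)\le J(r)$ and
\begin{enumerate}
\item[(a)] $Y(r)\le\ell^CU(r+4\ell)+(r+1)^d\eps(\ell)$;
\item[(b)] $\sum_{e\in B(x,r)}I_e(\rho')\le\ell^CQ'(r)+CY'(r)$;
\item[(c)] $J'(r)+Q'(r)+U(r+4\ell)\le J(r+4\ell)+CS'(r+2\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B=B(y,4\ell)$. We have $a_e^+(\eta)=p\Pr[\omega\cap B=\eta,\ e\text{ monochromatic}]$. If $\omega$ were resampled given $\sigma$, this expression and $a^-_e(\eta)$ would become equal. The triangle inequality therefore gives $I^B_e(\rho)\le2\KL(\omega_B\mid\sigma)$. By Lemma~\ref{lem:rare},
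\[
\rho(y\text{ is bad})\le\ell^C\KL(\omega_{B(y,4\ell)}\mid\sigma)+\eps(\ell).
\]
Under $\nu$ the edges are independent given $\sigma$, so $A\mapsto\KL(\omega_A\mid\sigma)$ is superadditive. Split the boxes centered in $V(x,r)$ into $O(\ell^d)$ disjoint families and sum.

\medskip
(b) Let $m_e(\omega')$ be the probability that $e$ is monochromatic in $\sigma$, given $\omega'$. For $e\notin\eta$ we have $(1-p)\rho'(\eta\cup e)=p\,\rho'(\eta)m_e(\eta)$. Hence
\[
I_e(\rho')=p\,\E\big[\mathbf 1(e\notin\omega')(\sqrt{\kappa_e(\omega')}-\sqrt{m_e(\omega')})^2\big].
\]
Only edges between distinct clusters contribute. If both clusters have more than $(2\ell+1)^d$ vertices, then $x_e$ is bad. Such edges contribute at most $CY'(r)$ in total.

Order the clusters by size, breaking ties in a fixed way, and assign each remaining edge to the smaller of its two clusters. Each cluster receives $O(\ell^d)$ edges. So these edges split into $O(\ell^d)$ classes, each of which forms a forest on the clusters. Under $\nu(\cdot\mid\omega')$ the edges of a forest are monochromatic independently, with probability $1/q$. By superadditivity, for each class the sum of $(\sqrt{1/q}-\sqrt{m_e})^2$ is at most the relative entropy of $\nabla\sigma_{V(x,r)}$ given $\omega'$. Summing over classes and averaging gives (b).

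\medskip
(c) Let $W=V(x,r)$, $A=B(x,r)$ and $\Lambda=B(x,r+4\ell)$. A cluster of $\omega'\cap(\Lambda\setminus A)$ is \emph{crossing} if it contains a vertex of $W$ and an endpoint of an edge outside $\Lambda$. Let $k$ be the number of crossing clusters, and put $\chi=\E(k-1)_+\log q$.

We first show that $\chi\le CS'(r+2\ell)$. Each crossing cluster meets the sphere $\Sigma$ of radius $r+2\ell$. For type 0 it does so at a bad vertex, and we are done. For type 1, each good $y\in\Sigma$ has a distinguished cluster in $B(y,\ell)\subseteq\Lambda\setminus A$. A crossing cluster through $y$ contains it, and the distinguished clusters of neighboring good vertices intersect. If $\Sigma$ has $j$ bad vertices, removing them leaves at most $1+2dj$ components, because $\Sigma$ is connected. Thus $k\le1+(2d+1)j$.

Since $\sigma$ has law $\nu(\cdot\mid\omega)$ given $\omega$, the chain rule and convexity give
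\begin{equation}\label{eq:chain}
J(r+4\ell)=\KL(\sigma\mid\omega_{\Lambda^c})+\KL(\omega_\Lambda\mid\sigma,\omega_{\Lambda^c})\ge\KL(\sigma\mid\omega_{\Lambda^c})+U(r+4\ell).
\end{equation}
The same computation at any radius gives $U\le J$.

Let $\zeta$ agree with $\omega'$ on $\Lambda$ and with $\omega$ elsewhere. Given $(\sigma,\omega_{\Lambda^c})$, the law of $\zeta_\Lambda$ is the same as under $\nu$. So
\[
\KL(\sigma\mid\omega_{\Lambda^c})=\KL(\sigma,\zeta_\Lambda\mid\zeta_{\Lambda^c})\ge\KL(\sigma,\zeta_A\mid\zeta_{A^c}).
\]
Put $Z=(\nabla\sigma_W,\omega'_A)$. Let $\tau$ list the colors of the clusters of $\zeta_{A^c}$ that avoid $W$, and the color of the first crossing cluster if there is one. Under $\nu(\cdot\mid\zeta_{A^c})$, $Z$ is independent of $\tau$, because a constant may be added to the colors of all clusters that meet $W$. Therefore
\begin{equation}\label{eq:Z}
\KL(\sigma\mid\omega_{\Lambda^c})\ge-H(Z\mid\zeta_{A^c},\tau)-\E\log\nu(Z\mid\zeta_{A^c}).
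\end{equation}
On the other hand, by the chain rule,
\begin{equation}\label{eq:Z2}
J'(r)+Q'(r)=-H(Z\mid\omega'_{A^c})-\E\log\nu(Z\mid\omega'_{A^c}).
\end{equation}

We compare the right sides term by term. Let $\tau'$ list the colors of the other crossing clusters. The triple $(\zeta_{A^c},\tau,\tau')$ determines the colors of all endpoints of edges outside $\Lambda$. Given this triple, $\omega'_{\Lambda^c}$ is therefore independent of $Z$. Hence
\[
H(Z\mid\omega'_{A^c})\ge H(Z\mid\zeta_{A^c},\tau,\tau')\ge H(Z\mid\zeta_{A^c},\tau)-\chi .
\]
Next, for any configuration $\eta$ on $A^c$ that is compatible with $Z$,
\[
\nu(Z\mid\eta)=q\,v^{|\omega'\cap A|}\Big/\sum_{\eta'\subseteq A}v^{|\eta'|}q^{c_W(\eta\cup\eta')},
\]
where $c_W$ counts the clusters that meet $W$. Both $\zeta_{A^c}$ and $\omega'_{A^c}$ are compatible with $Z$. Each induces a partition of $W$ that arises from the one induced by $\omega'\cap(\Lambda\setminus A)$ by at most $(k-1)_+$ merges. So the last terms of \eqref{eq:Z} and \eqref{eq:Z2} differ by at most $\chi$. We conclude that $J'(r)+Q'(r)\le\KL(\sigma\mid\omega_{\Lambda^c})+2\chi$, and (c) follows from \eqref{eq:chain}.
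\end{proof}

\subsection{Proof of Lemma~\ref{lem:decay}}

Take $x=x_e$. We index the quantities of Lemma~\ref{lem:step} by time, so that $J_t$, $U_t$, $S_t$, $Y_t$ refer to $\rho P^t$, and $Q_t$ refers to the step that ends at time $t$. Let $M=\ell^{C_0}$ for a large constant $C_0$, and let $w=100M^2$ and $\lambda=1-1/w$. For $F\ge0$ write $\widehat F=\sum_{r\ge0}\lambda^rF(r)$.

Shifting the argument of $F$ by $s\le12\ell$ multiplies $\widehat F$ by at most $\lambda^{-s}\le1+M/w$. Also $\widehat S=\widehat Y/w$, and $U$ is increasing in $r$. By (a), the term involving $S'$ in (c) contributes at most
\[
(M/w)\widehat U_{t+1}+\eps(\ell)\le(M/w)\widehat J_{t+1}+\eps(\ell).
\]
Summing (c) and rearranging, we obtain
\begin{equation}\label{eq:bal}
\widehat J_{t+1}+\widehat Q_{t+1}+\widehat U_t\le(1+3M/w)\widehat J_t+\eps(\ell).
\end{equation}
Lemma~\ref{lem:lsi}, together with (a) and (b), gives
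\begin{equation}\label{eq:prod}
\widehat J_{t+1}\le M(\widehat Q_{t+1}+\widehat U_{t+1})+\eps(\ell).
\end{equation}
Two applications of \eqref{eq:bal} yield $\widehat J_{t+2}+\widehat U_{t+1}+\widehat Q_{t+1}\le(1+3M/w)^2\widehat J_t+\eps(\ell)$. By \eqref{eq:bal} and \eqref{eq:prod}, $\widehat U_{t+1}+\widehat Q_{t+1}\ge\widehat J_{t+2}/(2M)-\eps(\ell)$. Hence
\[
\widehat J_{t+2}\le\Big(1-\frac1{4M}\Big)\widehat J_t+\eps(\ell).
\]
Since $J_0(r)=0$ for $r\le R$, we have $\widehat J_0\le w^Ce^{-R/(2w)}$. It follows that $\widehat J_t\le w^Ce^{-(t+R)/(2w)}+\eps(\ell)$.

Choose $\ell\notin(N/8,N)$ within a factor $8$ of $(t+R)^c$, with $c$ so small that $w\le C\sqrt{t+R}$. Then $\ell\ge r_0$ and $\widehat J_t\le\eps(t+R)$. Pinsker's inequality gives $\|\rho P^t(I-K_e)\|^2\le2J_t(1)\le4\widehat J_t$, which completes the proof. \qed

\section{Correlation length and local relaxation}\label{sec:xi}

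The \emph{Poincar\'e constant} of a measure is the least $T\ge1$ such that the variance of every function is at most $T$ times the sum of its mean single-coordinate conditional variances. Let $T(s)$ be the largest Poincar\'e constant of the measures $\varphi^j_{B(x,r)}$ with $j\in\{0,1\}$ and $r\le s$.

A \emph{rectangle} is a product of intervals, where on the torus a factor may be the whole cycle. Let $\gamma(s)$ be the largest Poincar\'e constant of the Potts model on a rectangle with sides at most $s$, with colors fixed at any subset of its outside neighbors.

\begin{lemma}\label{lem:LR}
In the setting of Theorem~\ref{thm:general}, $\mathrm{LR}(r_0)$ holds with $r_0=(L\,T(CL))^C$.
\end{lemma}

\begin{lemma}\label{lem:T}
$T(s)\le C\gamma(2s+1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The classical canonical path argument, which changes the colors in lexicographic order, gives $\gamma(s)\le\exp(Cs^{d-1})$; see, e.g., \cite{GL}. Combine this with Lemmas~\ref{lem:LR} and \ref{lem:T} and Theorem~\ref{thm:local}.
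\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:T}]
This is a variant of the comparisons in \cite{Ull}. The measure $\varphi^j_B$ is the edge marginal of an Edwards-Sokal measure $\nu$ on a rectangle whose wired vertices, if any, have color $0$. Let $F=\nu(f\mid\sigma)$. Then $\Var f=\nu[\Var(f\mid\sigma)]+\Var F$, and \eqref{eq:ES} bounds the first term.

For an unwired vertex $y$, let $F_y=\nu(f\mid\sigma,\text{ all edges at $y$ are closed})$. This does not depend on $\sigma_y$. Closing the edges at $y$ one at a time, and using finite energy, we get
\[
\nu[\Var_yF]\le\nu[(F-F_y)^2]\le C\sum_{e\ni y}\varphi^j_B[\Var_ef].
\]
Sum over $y$ and apply the Poincar\'e inequality for the Potts model.
\end{proof}

The proof of Lemma~\ref{lem:LR} uses a standard Peierls bound, which we will need again later.

\begin{lemma}\label{lem:peierls}
Let $R\ge R_0$ and $r\ge CR$. Suppose that under a measure $\mu$, for each $y\in V(x,r/2)$, the event $\{\C(y,R)\text{ meets }B(y,R/2)\}$ has probability at most $1/R$ given any configuration outside $B(y,R)$. Then a droplet incident to $x$ leaves $B(x,r/2)$ with probability at most $R^{-cr/R}$.
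\end{lemma}

\begin{proof}
Fix a grid of vertices with spacing between $R/8$ and $R/4$. Such a droplet forces the event at each point of a self-avoiding sequence of $k\ge cr/R$ grid points in $V(x,r/2)$. The sequence starts within distance $R$ of $x$ and has steps of length at most $R$. There are at most $C^k$ such sequences, and each contains $k/C$ points with disjoint boxes. So the probability is at most $C^kR^{-k/C}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:LR}]
We first show that condition (ii) holds beyond a fixed power of $L$, and that for some integer $s_0\le CL$,
\begin{equation}\label{eq:W}
\Delta(r)\le s_0^{-d}e^{-r/s_0}\qquad\text{for all }r\ge s_0 .
\end{equation}
If $N\le C\xi$, both claims are trivial with $s_0=N$. Otherwise, by monotonicity, Lemma~\ref{lem:peierls} applies with $R=\xi$ to $\varphi$ and to $\varphi^{1-i}_{B(e,r)}$. On the cube we have $i=0$, and each conditional measure is dominated by the wired measure in $\Z^d$.

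Condition on $\C(x_e,r)$ and use (D1). If $e$ is not in this set, it is a defect with probability at most its probability under $\varphi^i_{B(e,r)}$. Hence, for $C\xi\le r\le N/8$,
\[
\Delta(r)\le\max_e\varphi^{1-i}_{B(e,r)}\big(e\in\C(x_e,r)\big)\le\xi^{-cr/\xi}.
\]
As $\Delta$ is non-increasing and vanishes from $N$ on, this extends to all $r\ge C\xi$ with a smaller $c$. This gives \eqref{eq:W} with $s_0$ a large multiple of $\xi$. Moreover, $x$ is good of type $i$ if no droplet meeting $B(x,\ell+1)$ has diameter greater than $\ell/4$; for $i=1$ this follows from (D2). So Lemma~\ref{lem:peierls} also gives (ii).

For (i) we follow Martinelli and Olivieri \cite{MO}; see also \cite{HS,GS}. We claim that for $1\le s\le t$,
\begin{equation}\label{eq:MO}
\psi(2t)\le Cs^d\psi(t)^2+\Delta(s).
\end{equation}
Run the two extreme copies on $B(e,2t)$, with a copy started from $\varphi$ between them. At time $t$ they differ somewhere in $B(e,s)$ with probability at most $Cs^d\psi(t)$. Given this, they differ at $e$ at time $2t$ with probability at most $\psi(t)$.

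Otherwise they agree on $B(e,s)$ at time $t$ with the stationary copy, whose state we call $\eta$. Let $u^j(\eta)$ be the probability that $e$ is open after time $t$ in the dynamics on $B(e,s)$, started from $\eta$ there and from state $j$ elsewhere. This case contributes at most $\varphi(u^1-u^0)$. As in Lemma~\ref{lem:poincare}, that is at most $\Delta(s)$, and \eqref{eq:MO} follows.

Let $k$ be a large constant. The Poincar\'e inequality on $B(e,ks_0)$ gives
\[
\psi(t)\le\Delta(ks_0)+\exp\big(C(ks_0)^d-ct/T(ks_0)\big)\qquad\text{for } t\ge ks_0 .
\]
So $\psi(t_1)\le s_0^{-d}e^{-(k-1)}$ for some $k^2s_0\le t_1\le Cs_0^dT(ks_0)$. Put $a_j=1.4^j(k-1)$. Applying \eqref{eq:MO} with $s=\lceil a_j^2\rceil s_0\le2^jt_1$ shows by induction that $\psi(2^jt_1)\le s_0^{-d}e^{-a_j}$, since $Ca^{2d}e^{-2a}+e^{-a^2}\le e^{-1.4a}$ for large $a$. Thus $\psi(r)\le\exp(-(r/t_1)^{1/3})$ for $r\ge t_1$. This gives (i) for $r\ge t_1^2$.
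\end{proof}

\section{First-order transitions}\label{sec:first}

Let $\alpha=(d-1)/d$, and let $\varphi^i_c$ be the limit of $\varphi^i_D$ at $\beta_c$ as $D$ increases to the whole lattice. The only input we need is that, for both phases $i$,
\begin{equation}\label{eq:H}
\varphi^i_c(|\Gamma_e|\ge m)\le C\exp(-cm^\alpha)\qquad\text{for all } m.
\end{equation}
For $d=2$ and $q>4$, the radius of a cluster under $\varphi^0_c$ has an exponential tail \cite{DGHMT}. This gives \eqref{eq:H} for $i=0$, and for $i=1$ by duality.

For $q\ge q_0(d)$ we use the Peierls estimate of Pirogov-Sinai theory \cite{LMMRS,BCT}. In either phase at $\beta_c$, a given contour of size $k$ is external with probability at most $e^{-\tau k}$, where $\tau\to\infty$ as $q\to\infty$. A droplet with $m$ edges is enclosed by an external contour, which has size at least $cm^\alpha$ by isoperimetry. There are at most $C(d)^k$ contours of size $k$ around a point, so \eqref{eq:H} follows.

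Theorem~\ref{thm:first} rests on two lemmas.

\begin{lemma}\label{lem:xi}
For $0<\delta\le\delta_0$, we have $\xi(\beta)\le C/\delta$.
\end{lemma}

For the second, fix a large constant $k$ and put $\eta=k^{-2d}$. Let $W^i_x$ be the number of edges of $B(x,R)$ that lie in droplets of phase $i$ with at least $k$ edges. Define
\[
\Omega_i=\{W^i_x\le\eta R^d\text{ for all }x\},\qquad \mu_i=\varphi(\cdot\mid\Omega_i).
\]

\begin{lemma}\label{lem:meta}
Let $C\le R\le c/\delta$ and $i\in\{0,1\}$. Start the SW dynamics from $\mu_i$ on a torus with side at least $20R$ and with $n_1$ vertices. For $t\ge1$, with probability at least $1-tn_1^2\exp(-cR^{d-1})$, at all times up to $t$ it lies in $\Omega_i$ and has no droplet of diameter greater than $R^{d+1}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
The upper bounds follow from Theorem~\ref{thm:general} and Lemma~\ref{lem:xi}. For the lower bound we may assume that $L$ is large. Take $R=\lfloor cL\rfloor$ with $c$ small.

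By (D2), every cube of diameter $2k$ contains a droplet with at least $k$ edges, of one phase or the other. So $W^0_x+W^1_x\ge c(R/k)^d>2\eta R^d$, and the two events $A_i=\{W^i_x\le\eta R^d\}$ are disjoint. Let $N_1=\lfloor\exp(c_1R^{d-1})\rfloor$ and $t=\lfloor\sqrt{N_1}\rfloor$, with $c_1$ small. It suffices to find, for each $i$, an initial law from which $A_i$ holds at time $t$ with probability at least $0.9$, since then $\tmix>t$.

If $G$ is a torus with $N\le N_1$, start from $\mu_i$ and use Lemma~\ref{lem:meta}. Otherwise $N\ge N_1$. Let $X_s$ be the chain on the torus of side $N_1$ started from $\mu_i$. Start the chain on $G$ from a copy of $X_0$ on a box $B(x,N_1/4)$ at the center of $G$, with the other edges arbitrary.

Suppose that at time $s$ the two chains agree on $B(x,r)$, and that the droplets of $X_s$ have diameter at most $R^{d+1}$. Then the two chains partition $V(x,r-2R^{d+1})$ into clusters in the same way. For $i=0$, all these clusters lie inside $B(x,r)$. For $i=1$, by (D2), those that reach the boundary of this box are joined inside it. So the next step can be coupled to agree on $B(x,r-2R^{d+1})$. Since $2tR^{d+1}<N_1/8$, the chains agree on $B(x,2R)$ at time $t$ on the event of Lemma~\ref{lem:meta}. This proves the lower bound.

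Finally, taking $N=\lceil1/\delta\rceil$ and using $\tmix\le Cn\trel$ gives the lower bound on $\sup_N\trel$.
\end{proof}

\subsection{Cutting droplets}

Call $(i,R)$ \emph{admissible} if $\beta$ favors phase $i$, or if $\delta R\le c_0$ for a small constant $c_0$. Here $\beta$ favors phase $0$ if $\beta\le\beta_c$, and phase $1$ if $\beta\ge\beta_c$.

\begin{lemma}\label{lem:tail}
If $(i,R)$ is admissible and $D\subseteq B(x,R)$, then $\varphi^i_D[\exp(c|\Gamma_e|^\alpha)]\le C$.
\end{lemma}

\begin{proof}
If $\beta$ favors phase $i$, this follows from \eqref{eq:H} and monotonicity. Otherwise, (D1) gives
\[
\varphi^i_D(\Gamma_e=\Gamma)=w(\Gamma)\,\varphi^i_D(\text{no edge in or adjacent to $\Gamma$ is a defect}).
\]
The last factor is at most its value at $\beta_c$, by monotonicity. The weight exceeds its value at $\beta_c$ by a factor of at most $e^{C\delta|\Gamma|}$. Since $|\Gamma|\le CR^d$, we have $\delta|\Gamma|\le Cc_0|\Gamma|^\alpha$, and the bound follows from \eqref{eq:H}.
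\end{proof}

We now work on a torus of side at least $5R$. Let $\mu=\varphi(\cdot\mid\Omega)$, where the event $\Omega$ is preserved by removing defects. Condition on the edges outside $B(x,R)$. The \emph{level} of an edge is the larger distance of its endpoints from $x$. Levels of adjacent edges differ by at most one. Put $m(r)=|\C(x,R)\cap B(x,r)|$.

Fix $r<R$ and explore $\C(x,R)$ from the outside, as follows. Regard the edges outside $B(x,R)$ as revealed defects, and keep revealing edges of level greater than $r$ that are adjacent to a revealed defect. Let $S_r$ be the set of edges of level $r$ adjacent to a revealed defect, and let $D_r$ be the set of the other unrevealed edges. Then $B(x,r-1)\subseteq D_r$ and
\begin{equation}\label{eq:S}
|S_r|\le C\,(m(r+1)-m(r)).
\end{equation}
For every event $A$ that depends only on $D_r$ and is preserved by adding defects,
\begin{equation}\label{eq:cut}
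\mu(A\mid\text{the outside and the exploration})\le C^{|S_r|}\,\varphi^i_{D_r}(A).
\end{equation}
Indeed, by FKG we may drop the conditioning on $\Omega$, and by monotonicity we may turn all outside edges into defects. By finite energy, at the cost of a factor $C^{|S_r|}$ we may assume that $S_r$ contains no defect. Then the revealed defects form complete droplets, and (D1) applies.

\begin{lemma}\label{lem:density}
There is $\eta_1>0$ such that, if $(i,R)$ is admissible and $R$ is large, then given any configuration outside $B(x,R)$,
\[
\mu\big(m(R/2)>0,\ m(3R/4)<\eta_1R^d\big)\le R\exp(-R^{1/4}).
\]
\end{lemma}

\begin{proof}
Let $Y$ be $|S_r|$ plus the total size of the droplets of the configuration on $D_r$ that are adjacent to $S_r$. Then $m(r)\le Y$. Under $\varphi^i_{D_r}$, reveal these at most $C|S_r|$ droplets one at a time. By (D1), Lemma~\ref{lem:tail} and the subadditivity of $y\mapsto y^\alpha$, we have $\varphi^i_{D_r}[\exp(cY^\alpha)]\le C^{|S_r|}$. So by \eqref{eq:S}, \eqref{eq:cut} and Markov's inequality, outside an event of probability $R\exp(-R^{1/4})$,
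\[
m(r)^\alpha\le C\big(m(r+1)-m(r)+R^{1/4}\big)\qquad\text{for all }r<R .
\]
If $m(R/2)>0$, then $m(r)\ge R/9$ for $r\ge5R/8$. For these $r$ the term $R^{1/4}$ can be absorbed, since $\alpha\ge1/2$. Thus $m(r+1)\ge m(r)+c\,m(r)^\alpha$, and so $m(r+1)^{1/d}\ge m(r)^{1/d}+c$. Summing over $5R/8\le r<3R/4$ gives $m(3R/4)\ge\eta_1R^d$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:xi}}

Let $i$ be the favored phase, $B=B(0,R)$ and $\omega\sim\varphi^{1-i}_B$. By Lemma~\ref{lem:density}, with $\Omega$ the whole space, it suffices to find $R\le C/\delta$, with $R$ large, such that $|\C(0,R)|<\eta_1R^d$ with probability at least $1-1/(2R)$.

Let $\rho_*$ be the probability that an edge is a defect under $\varphi^i_c$, and let $X$ be the number of defects of $\omega$ in $B$. Moving from $\beta$ to $\beta_c$ multiplies the weight of each defect by $e^h$, where $h>0$ is of order $\delta$. The free and wired weights differ by a factor of at most $q^{CR^{d-1}}$. Under $\varphi^i_B$, the mean number of defects is at most $\rho_*|B|$ at all temperatures between $\beta$ and $\beta_c$. Hence
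\[
\E e^{hX}\le q^{CR^{d-1}}\varphi^i_B[e^{hX}]\le q^{CR^{d-1}}e^{h\rho_*|B|}.
\]
For any fixed $\eta_2>0$ and $R=\lceil C(\eta_2)/\delta\rceil$, it follows that $X\le(\rho_*+\eta_2)|B|$ with probability at least $1-\exp(-R^{d-1})$.

Next, pack $B$ with boxes of radius $k_2$, separated by gaps of width two, and put all other edges in state $i$. Let $\tilde\omega$ be a sample of the resulting measure. By (D1) the boxes are independent. By monotonicity we may couple so that every defect of $\tilde\omega$ is a defect of $\omega$.

We choose the constants in the following order. Given a small $\eta_3>0$, choose $k_1$ with $\varphi^i_c(|\Gamma_e|>k_1)\le\eta_3$, and let $\eta_2=\eta_3/k_1$. Then choose $k_2$ large and $\delta_0$ small, so that the mean density of defects of $\tilde\omega$ is at least $\rho_*-\eta_2$. By Hoeffding's inequality, with probability $1-\exp(-cR^d)$, $\tilde\omega$ has at least $(\rho_*-2\eta_2)|B|$ defects, and at most $2\eta_3|B|$ of them lie in droplets with more than $k_1$ edges.

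On these events $\omega$ and $\tilde\omega$ disagree on at most $3\eta_2|B|$ edges. Each edge of $\C(0,R)$ is a disagreement, or lies in a droplet of $\tilde\omega$ that is adjacent to a disagreement or to the outside of $B$. Therefore
\[
|\C(0,R)|\le2\eta_3|B|+Ck_1(\eta_2|B|+R^{d-1}).
\]
This is less than $\eta_1R^d$ if $\eta_3$ and $\delta_0$ are small. \qed

\subsection{Proof of Lemma~\ref{lem:meta}}

Here $(i,4R)$ is admissible for both phases. Let $y=\eta R^d/2$ and $A=\{W^i_x\ge y\}$. We first prove the nucleation bound
\begin{equation}\label{eq:nucl}
\mu_i(A)\le\exp(-cR^{d-1}).
\end{equation}
In the next two paragraphs the constants $c,C$ do not depend on $k$, and $R$ is large in terms of $k$.

Let $D\subseteq B(x,4R)$. Under $\varphi^i_D$, reveal the droplets meeting $B(x,R)$ one at a time. By (D1) and Lemma~\ref{lem:tail}, one of them has more than $y$ edges with probability at most $CR^de^{-cy^\alpha}$. Let $X_j$ be the size of the $j$th droplet if this lies in $[k,y]$, and $0$ otherwise. For $\lambda=c'y^{\alpha-1}$ with $c'$ small, we have $\lambda X_j\le c'X_j^\alpha$. So
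\[
\E[e^{\lambda X_j}\mid\text{past}]\le1+\lambda\,\E[X_je^{c'X_j^\alpha}\mid\text{past}]\le1+C\lambda e^{-ck^\alpha}.
\]
For large $k$ we have $CR^de^{-ck^\alpha}\le y/2$, and so $\Pr[\sum_jX_j\ge y]\le e^{-\lambda y/2}$. Altogether, $\varphi^i_D(A)\le\exp(-c\eta^\alpha R^{d-1})$.

Now explore $\C(x,4R)$ under $\mu_i$. Its edges in $B(x,3R)$ lie in droplets with at least $k$ edges, so on $\Omega_i$ there are at most $C\eta R^d$ of them. By \eqref{eq:S}, some $r\in[2R,3R)$ has $|S_r|\le C\eta R^{d-1}$. The event $A$ depends only on $B(x,R+k)\subseteq D_r$. So \eqref{eq:cut} and a union bound over $r$ give
\[
\mu_i(A)\le R\exp\big((C\eta-c\eta^\alpha)R^{d-1}\big).
\]
Since $\alpha<1$, this proves \eqref{eq:nucl} once $k$ is fixed large enough.

Changing one edge changes each $W^i_x$ by at most $Ck$. Apply \eqref{eq:ES} to the indicator of $\Omega_i$ and use \eqref{eq:nucl}. This shows that one SW step from $\mu_i$ leaves $\Omega_i$ with probability at most $Cn_1^2\exp(-cR^{d-1})$.

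On $\Omega_i$ we also have $|\C(x,R)\cap B(x,3R/4)|\le\eta R^d<\eta_1R^d$. By Lemma~\ref{lem:density}, $\mu_i$ satisfies the hypothesis of Lemma~\ref{lem:peierls}. So under $\mu_i$ a droplet of diameter greater than $R^{d+1}$ exists with probability at most $n_1\exp(-cR^d)$.

Finally, since $\varphi$ is stationary, the law at any time of the chain killed on leaving $\Omega_i$ is at most $\mu_i$ pointwise. A union bound over time completes the proof. \qed

\section{Continuous transitions in the plane}\label{sec:cont}

Let $d=2$ and $q\le4$. We use the crossing estimates of Duminil-Copin, Sidoravicius and Tassion \cite{DST}. At $\beta_c$, a rectangle of bounded aspect ratio has a dual crossing with probability at least $c$, uniformly over boundary conditions imposed at a distance comparable to its size. For $q<4$ the boundary condition may be imposed on the rectangle itself. By monotonicity, both statements hold for all $\beta\le\beta_c$.

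\begin{lemma}\label{lem:xi2}
For $0<\delta\le1/2$, we have $\xi(\beta)\le\delta^{-C}$.
\end{lemma}

\begin{lemma}\label{lem:gamma}
For $\beta\le\beta_c$ and $s\ge2$, we have $\gamma(s)\le s^C$ if $q\le3$, and $\gamma(s)\le s^{C\log s}$ if $q=4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
For $\beta\le\beta_c$, Lemmas~\ref{lem:T} and \ref{lem:gamma} bound $T(s)$. For $\beta>\beta_c$ we use planar duality, which preserves Poincar\'e constants. It exchanges free and wired rectangles, up to independent edges, and it maps the torus to itself, up to a bounded density. So $T(s)$ obeys the same bounds. By Lemma~\ref{lem:xi2}, $\min\{N,\xi\}\le L^C$. Now apply Lemma~\ref{lem:LR} and Theorem~\ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:xi2}]
Let $A_j(y)$ be the event that $y$ is connected to graph distance $j$. Let $\mu=\varphi^1_{B(0,2r)}$ and $A=A_r(0)$. The decision tree inequality of \cite[Section 3]{DRT} states that
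\[
\sum_e\mathrm{Cov}_\mu(\mathbf 1_A,\omega_e)\ge\frac{r\,\mu(A)(1-\mu(A))}{4\max_y\sum_{j<r}\mu(A_j(y))},
\]
where $y$ ranges over the vertices within graph distance $r$ of $0$. For $\beta\le\beta_c$, dual circuits in dyadic annuli give $\mu(A_j(y))\le C(j+1)^{-c}$. The left side is the derivative of $\mu(A)$ in $\log v$, and $1-\mu(A)\ge c$. So the derivative of $\log\mu(A)$ is at least $cr^c$, and $\mu(A)\le\exp(-c\delta r^c)$ at $\beta=\beta_c-\delta$.

A union bound with $r=R/8$ gives $\theta(R)\le CR^2\exp(-c\delta R^c)$. For $\beta>\beta_c$, the same bound follows from the dual model. Take $R=\delta^{-C}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gamma}]
This is the block recursion of Lubetzky and Sly \cite{LS}, as adapted to the Potts model in \cite{GL}. We include it because we need it uniformly in $\beta\le\beta_c$.

Let $D$ be a rectangle whose longer side has large length $s$. Cover that side by two intervals of length at most $4s/5$ whose complements are at distance at least $s/5$. This covers $D$ by two rectangles $A$ and $A'$.

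Let $\eta$ be the probability, under the wired measure on $A$, that no open path inside $A$ joins $D\setminus A$ to $D\setminus A'$. This event is ensured by at most two dual crossings of strips, or by two dual circuits if $D$ is the whole torus. For $q\le3$, the crossing estimates and FKG give $\eta\ge c$. For $q=4$ they give $\eta\ge s^{-C}$: to reach the boundary, chain $O(\log s)$ crossings of rectangles of halving sizes, and then close $O(1)$ edges.

Consider two heat-bath updates of the colors in $A$, from different colorings of $D$. Their Edwards-Sokal edge configurations are both dominated by the wired measure. Reveal the open cluster of $D\setminus A$ in the dominating configuration, using the sequential monotone coupling. Beyond the closed boundary of this cluster, the two conditional laws coincide. So the two updates can be coupled to agree on $D\setminus A'$ with probability at least $\eta$. An update of $A'$ then makes them agree everywhere.

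The block dynamics with blocks $A$ and $A'$ thus has relaxation time $O(1/\eta)$. So the Poincar\'e constant of $D$ is at most $C/\eta$ times the worst one for $A$ and $A'$. After $O(\log s)$ rounds the rectangles have bounded size, and both bounds follow.
\end{proof}

\end{document}
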